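# A short proof that any two hyperbolic metrics bound an anti-de Sitter convex core

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diallo proved that any two hyperbolic metrics on a closed surface $S$ are the boundary metrics of the convex core of a globally hyperbolic maximal anti-de Sitter 3-manifold. We give a short proof. An integration by parts shows that the bending lamination of one side of the core meets each closed curve in mass at most the length of that curve on the other side. Hence the lamination has length at most $\pi^2|\chi(S)|$ on the other side. Diallo's theorem then follows from Brouwer's fixed point theorem.

## 1. Introduction

Let $S$ be a closed oriented surface of genus at least 2, with Teichmüller space $\mathcal T$ and space of measured laminations $\mathcal{ML}$. A *spacetime* will mean an oriented, time-oriented, globally hyperbolic maximal anti-de Sitter 3-manifold with a Cauchy surface marked by $S$. Its convex core has a future and a past boundary, which coincide in the Fuchsian case. They carry hyperbolic metrics $m_+,m_-\in\mathcal T$ and bending laminations $\lambda_+,\lambda_-\in\mathcal{ML}$.

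Mess [15] asked whether $(m_+,m_-)$ can be uniquely prescribed. Diallo settled existence.

**Theorem 1** (Diallo [10]). *For all $h_+,h_-\in\mathcal T$ there is a spacetime with $m_+=h_+$ and $m_-=h_-$.*

### Previous work

Diallo shows that the map $\Phi$ sending a spacetime to $(m_+,m_-)$ is proper and has degree one.

- Properness comes from the estimate $\ell_{m_-}(\lambda_+)=o(\ell_{m_+}(\lambda_+))$, valid when $\lambda_+\to\infty$ and $m_+$ stays in a compact set. To prove it, he refines a recurrence estimate of Bonsante and Schlenker [8] for long geodesics. He deduces that the core has depth close to $\pi/2$ below most of $\lambda_+$, and then compares lengths of convex arcs.
- The degree is computed by a proper homotopy from $\Phi$ to a homeomorphism (compare [7]). The homotopy runs through the foliations by surfaces of constant Gauss curvature of Barbot, Béguin and Zeghib [2].

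Bonsante, Danciger, Maloni and Schlenker [6] extended Theorem 1 to quasicircles, building on the closed case. Tamburelli [18] realized pairs of smooth metrics of curvature less than $-1$ on convex surfaces, and Prosanov [16] treated polyhedral metrics. Recently Prosanov, Schlenker and Smith [17] proved that the smooth realization is unique, and that the bending laminations determine the spacetime. The proofs of these results are considerably longer than the argument below.

### What is new

We replace both halves of Diallo's proof. The one geometric input is the following pair of inequalities, where $\ell$ denotes length and $i$ denotes intersection number.

**Theorem 2.** *In every spacetime,*
$$i(\lambda_+,\gamma)\le \ell_{m_-}(\gamma)\quad\text{for every closed curve }\gamma, \tag{A}$$
*and consequently*
$$\ell_{m_-}(\lambda_+)\le\pi^2|\chi(S)|. \tag{B}$$

Inequality (B) turns Diallo's asymptotic estimate into a bound depending only on the genus. It gives Theorem 1 in one paragraph (§3). The proof needs no constant curvature foliation, partial differential equation, recurrence estimate, properness theorem or degree computation. Diallo's properness and degree statements come out as by-products (§5). We make no claim about uniqueness.

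Several ideas have earlier sources. Studying $\ell_{m_-}(\lambda_+)$, and reducing to simple closed curves, both come from [10]. The principle behind (A) is that a future-convex Cauchy surface is larger than the initial singularity. For smooth convex foliations this principle appears in the work of Belraouti [3]; see also [7, §6]. One could presumably extract (A) from those results together with [2], but we prove it directly. Lemma 3 is a Lorentzian form of Liberman's lemma [14]. The null bands in Lemma 4 are familiar from [4, 15]. Inequality (B) resembles Bridgeman's bound [9] for quasi-Fuchsian manifolds, in which the lamination is measured on its own side. I have not found (A), (B) or the argument of §3 stated in the literature.

## 2. Classical facts used

### 2.1. Laminations and earthquakes [11, 12, 13, 19]

There is a homeomorphism $\mathcal{ML}\cong\mathbb R^{\dim\mathcal T}$ that commutes with multiplication by positive scalars. Weighted simple closed curves are dense in $\mathcal{ML}$. The length $\ell_m(\lambda)$ is continuous in $(m,\lambda)$, homogeneous in $\lambda$, and positive for $\lambda\ne0$.

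Write $E_\lambda:\mathcal T\to\mathcal T$ for the left earthquake along $\lambda$. Its inverse is the right earthquake. The points $E_\lambda^{\pm1}(m)$ are continuous in $(m,\lambda)$, and $E_\lambda\circ E_\lambda=E_{2\lambda}$. An earthquake preserves the length of its own lamination:
$$\ell_{E_{t\lambda}(m)}(\lambda)=\ell_m(\lambda)\qquad(t\ge0). \tag{1}$$

Thurston's earthquake theorem says that for $m,m'\in\mathcal T$ there is a unique $\mu=\mu(m,m')\in\mathcal{ML}$ with $E_\mu(m)=m'$. The map $\mu$ is continuous, by invariance of domain applied to $(m,\lambda)\mapsto(m,E_\lambda(m))$.

### 2.2. Geodesic currents [5]

The intersection number extends to a continuous symmetric bilinear form on geodesic currents. Multiples of closed curves are dense among currents. Each $m\in\mathcal T$ has a Liouville current $L_m$, which satisfies
$$i(L_m,\cdot)=\ell_m(\cdot),\qquad i(L_m,L_m)=\pi^2|\chi(S)|.$$

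### 2.3. Mess's description of spacetimes [1, 15], [4, Ch. 6]

**Holonomy.** Spacetimes correspond bijectively to their holonomies $(\rho_l,\rho_r)\in\mathcal T\times\mathcal T$, and
$$\rho_l=E_{\lambda_+}(m_+)=E_{\lambda_-}^{-1}(m_-),\qquad \rho_r=E_{\lambda_+}^{-1}(m_+)=E_{\lambda_-}(m_-). \tag{2}$$
Thus $2\lambda_+=\mu(\rho_r,\rho_l)$ and $2\lambda_-=\mu(\rho_l,\rho_r)$. It follows that $(m_+,\lambda_+)\in\mathcal T\times\mathcal{ML}$ are global coordinates on the space of spacetimes, and that
$$m_-=\Psi(m_+,\lambda_+)$$
for a continuous map $\Psi:\mathcal T\times\mathcal{ML}\to\mathcal T$.

**The convex core.** Give the real $2\times2$ matrices the symmetric bilinear form with $\langle x,x\rangle=-\det x$. Anti-de Sitter space is $\mathbb A=\{\det x=1\}$. We time-orient it so that the null Killing field
$$K(x)=\begin{pmatrix}0&1\\0&0\end{pmatrix}x$$
is future-directed.

The rank one matrices up to scale form $\mathbb{RP}^1\times\mathbb{RP}^1$, by taking kernel and image. In this torus, consider the graph of the orientation-preserving homeomorphism $\phi$ that conjugates the two holonomies. It lifts to a circle $\Lambda$ of null rays, with $\langle\xi,\eta\rangle<0$ for vectors on distinct rays. The group $\pi_1S$ acts by linear isometries preserving $\Lambda$.

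The universal cover $C$ of the convex core is the intersection of $\mathbb A$ with the convex cone spanned by $\Lambda$. Its boundary components $\partial_\pm C$ are spacelike. They are hyperbolic planes bent along the lifts of $\lambda_\pm$, with $\partial_-C$ bent towards the future and $\partial_+C$ towards the past.

**Bending.** Bending along a measured lamination is constructed as a limit of bendings along finitely many disjoint lines. On each compact subset of the hyperbolic plane, these finite bending maps converge uniformly. They are also uniformly Lipschitz there as matrix-valued maps, because their total bending angle is bounded.

## 3. Theorem 1 follows from (A)

**Proof of (B).** Inequality (A) says that $i(\lambda_+,\nu)\le i(L_{m_-},\nu)$ when $\nu$ is a closed curve. By homogeneity and density, this holds for every current $\nu$. Taking $\nu=L_{m_-}$ gives (B). ∎

**Proof of Theorem 1.** Fix $R>\pi^2|\chi(S)|$. The set
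$$D=\{\lambda\in\mathcal{ML}:\ell_{h_-}(\lambda)\le R\}$$
is homeomorphic to a closed ball. Suppose that $\Psi(h_+,\lambda)\neq h_-$ for all $\lambda\in D$. Then
$$\Psi(h_+,\lambda)=E_{G(\lambda)}(h_-),$$
where $G(\lambda)=\mu(h_-,\Psi(h_+,\lambda))$ is continuous and nonzero on $D$. By Brouwer's theorem, the map
$$D\to D,\qquad \lambda\mapsto \frac{R}{\ell_{h_-}(G(\lambda))}\,G(\lambda)$$
has a fixed point $\lambda$. At this point $\ell_{h_-}(\lambda)=R$, and $G(\lambda)$ is a positive multiple of $\lambda$. By (1),
$$\ell_{\Psi(h_+,\lambda)}(\lambda)=\ell_{h_-}(\lambda)=R>\pi^2|\chi(S)|.$$
This contradicts (B). ∎

## 4. Proof of (A)

Fix a nontrivial $\gamma\in\pi_1S$. Both sides of (A) are continuous in $(m_+,\lambda_+)$. We may therefore assume that $\lambda_+$ is a simple closed curve $\delta$ with weight $w>0$.

We will slide the geodesic of $\gamma$ on $\partial_-C$ into the past along $K$, until it reaches the past horizon of the spacetime. Sliding does not increase its length. On the horizon, each crossing with $\delta$ costs length at least $w$.

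### 4.1. Half-space coordinates

Put
$$X(u,v,z)=\begin{pmatrix}v&-uv-z^2\\1&-u\end{pmatrix}.$$
Polarizing the determinant gives
$$-2\langle X(u,v,z),X(\hat u,\hat v,\hat z)\rangle=(u-\hat u)(v-\hat v)+z^2+\hat z^2. \tag{3}$$
The map $(u,v,z)\mapsto X(u,v,z)/z$, for $z>0$, parametrizes $\{x\in\mathbb A:x_{21}>0\}$. In this chart $K=\partial_v$, and the metric is
$$\frac{du\,dv+dz^2}{z^2}.$$

After an isometry, $\gamma$ has repelling point $0$ and attracting point $\infty$ in both factors $\mathbb{RP}^1$. After applying $x\mapsto-x$ if necessary, the ray of $\Lambda$ over $(\infty,\infty)$ is spanned by $\xi_\infty=\left(\begin{smallmatrix}0&-1\\0&0\end{smallmatrix}\right)$.

Since $2\langle x,\xi_\infty\rangle=-x_{21}$, the chart is the set where $\langle x,\xi_\infty\rangle<0$. In particular it contains $C$. The other rays of $\Lambda$ are spanned by
$$\xi_U=X(U,\phi(U),0),\qquad U\in\mathbb R,$$
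and $\phi$ is an increasing homeomorphism of $\mathbb R$. There are $a,b>1$ such that
$$\gamma(u,v,z)=(au,\,bv,\,\sqrt{ab}\,z),\qquad \phi(aU)=b\,\phi(U). \tag{4}$$

### 4.2. A monotone quantity

**Lemma 3.** *Let $c=(u,v,z):\mathbb R\to\partial_-C$ be a unit speed geodesic of the induced metric. Then $c$ is locally Lipschitz, and $p=u'/z^2$ agrees almost everywhere with a non-increasing function.*

*Proof.* We have $p=2\langle c',K(c)\rangle$. First consider a geodesic on a plane bent towards the future along finitely many disjoint lines. It is a broken geodesic of $\mathbb A$. On each piece, $\langle c',K\rangle$ is constant because $K$ is Killing.

Suppose the curve crosses a line of bending angle $\omega$ at an angle $\psi\in(0,\pi)$. Its velocity then jumps by $2\sin\psi\,\sinh(\omega/2)$ times the future unit normal of the bisecting support plane. Since $K$ is future-directed, $\langle c',K\rangle$ jumps down.

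In general, on each compact interval, $c$ is a uniform limit of uniformly Lipschitz curves $c_n$ of this kind (§2.3). So $c$ is Lipschitz there, $c_n'\to c'$ weakly, and $K(c_n)\to K(c)$ uniformly. Hence $p$ is a distributional limit of non-increasing functions. ∎

### 4.3. The past horizon

For $U\in\mathbb R$, define on the region $\{u>U,\ z>0\}$ the functions
$$F_U(u,z)=\phi(U)-\frac{z^2}{u-U},\qquad k_U(u,z)=\log\frac{z}{u-U}.$$
By (3), a point $x=(u,v,z)$ with $u>U$ satisfies
$$\langle x,\xi_U\rangle=-\frac{u-U}{2z}\,\bigl(v-F_U(u,z)\bigr). \tag{5}$$
Let $N_U$ be the graph $v=F_U(u,z)$. The metric induced on it is
$$\frac{du\,dF_U+dz^2}{z^2}=\Bigl(\frac{dz}{z}-\frac{du}{u-U}\Bigr)^2=dk_U^2. \tag{6}$$

Now take the upper envelope of these graphs:
$$f(u,z)=\max_{U<u}F_U(u,z),\qquad H=\{v=f(u,z)\}.$$
The surface $H$ is the past horizon of the spacetime in this chart, but we use only this formula.

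As $u-U$ tends to $0$ or to $\infty$, the value $F_U(u,z)$ tends to $-\infty$, locally uniformly in $(u,z)$. So the maximum is attained, and locally $f$ is a maximum of functions with uniformly bounded derivatives. Thus $f$ is locally Lipschitz. By (4), $H$ is $\gamma$-invariant. By (5), a point $x=(u,v,z)$ of the chart satisfies
$$\langle x,\xi\rangle\le0\ \text{ for all }\xi\in\Lambda\quad\Longrightarrow\quad v\ge f(u,z). \tag{7}$$
This applies in particular to every point of $C$.

**Lemma 4.** *Let $y:\mathbb R\to H$ be locally Lipschitz, with $y(s+T)=\gamma y(s)$ for some $T>0$. Then $|y'|^2:=\langle y',y'\rangle\ge0$ almost everywhere, and*
$$\int_0^T|y'|\,ds\ge w\,i(\delta,\gamma).$$

*Proof.* Suppose that $y$ is differentiable at $s$ and that $y(s)\in N_U$. Along $y$, the function $v-F_U(u,z)$ is nonnegative near $s$ and vanishes at $s$. So $y'(s)$ is tangent to $N_U$, and (6) gives
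$$\langle y'(s),y'(s)\rangle=\bigl((k_U\circ y)'(s)\bigr)^2. \tag{8}$$
Every point of $H$ lies on some $N_U$, so the first assertion follows.

The bending lines of $\partial_+C$ are the lifts of $\delta$, and no two of them share an endpoint. Call such a line *crossing* if its endpoints are $\xi_{U_1},\xi_{U_2}$ with $U_1<0<U_2$. The group $\langle\gamma\rangle$ acts freely on the crossing lines, with $i(\delta,\gamma)$ orbits.

*Step 1: the normals along a crossing line $e$.* Let $n_\theta$, for $0\le\theta\le w$, be the past unit normals of the support planes of $C$ along $e$, parametrized by angle. They form a unit speed spacelike segment in $\mathbb A$. Since $C$ lies to the past of these planes, $\langle n_\theta,\cdot\rangle\le0$ on $\Lambda$.

Let $0<\theta<w$. Then $n_\theta$ is a positive combination of $n_0$ and $n_w$. A ray of $\Lambda$ orthogonal to $n_\theta$ is therefore orthogonal to both, so it is an endpoint of $e$. In particular $\langle n_\theta,\xi_\infty\rangle<0$, so $n_\theta$ lies in the chart. Write its coordinates as $(u_\theta,v_\theta,z_\theta)$.

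We claim that $u_\theta>U_2$. At a point $(u,v,z)$ of $e$, the vector $n_\theta$ is past timelike and $\partial_v$ is future null. By (3),
$$0<\langle n_\theta,\partial_v\rangle=\frac{u_\theta-u}{2zz_\theta}.$$
Along $e$ the coordinate $u$ runs over $(U_1,U_2)$, so $u_\theta\ge U_2$. Equality is excluded by (3), because $\langle n_\theta,\xi_{U_2}\rangle=0$ and $z_\theta>0$.

*Step 2: a band in $H$.* Let $B(e)$ be the union of the two disjoint sets
$$B_1=\{n_\theta+t\xi_{U_1}:0<\theta<w,\ t\ge0\},\qquad B_2=\{n_\theta+t\xi_{U_2}:0<\theta<w,\ t>0\}.$$
They lie in $\mathbb A$, since $\xi_{U_j}$ is null and orthogonal to $n_\theta$. The point $n_\theta+t\xi_{U_j}$ has coordinates
$$\frac{(u_\theta,v_\theta,z_\theta)+tz_\theta\,(U_j,\phi(U_j),0)}{1+tz_\theta}.$$
As $t$ varies, it traces the straight segment from $n_\theta$ towards $(U_j,\phi(U_j),0)$. On this segment $u>U_j$, and $k_{U_j}$ is constant. We record three consequences.

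- We have $B_j\subset N_{U_j}$ by (5). Thus $v\le f(u,z)$ on $B_j$, and (7) gives the reverse inequality. So $B_j\subset H$.
- On $B_j$ we have $k_{U_j}=\pm\theta+\text{const}$. This follows from (6), applied to the unit speed curve $\theta\mapsto n_\theta$ in $N_{U_j}$.
- Each point of $B(e)$ is orthogonal to an endpoint of $e$, and to no ray of $\Lambda$ other than the endpoints of $e$. So the bands of distinct crossing lines are disjoint.

*Step 3: the curve has length at least $w$ in each band.* Fix $\theta\in(0,w)$. In the $(u,z)$-plane, consider the triangle with vertices $(U_1,0)$, $(U_2,0)$ and $(u_\theta,z_\theta)$.

The projection of $y$ to this plane stays in $z>0$. By (4), as $s\to-\infty$ it tends to $(0,0)$, an interior point of the base of the triangle. As $s\to+\infty$ its height $z$ tends to infinity. So it meets one of the other two sides. Those sides are the projections of the two segments in Step 2. Since $H$ is a graph, $y$ meets $B(e)$ at a point with parameter $\theta$.

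Put $I_j=y^{-1}(B_j)$. Every $\theta\in(0,w)$ is attained on $I_1$ or on $I_2$. A locally Lipschitz function $q$ satisfies $\operatorname{Leb}(q(I))\le\int_I|q'|$ for every Borel set $I$ in its domain. Applying this to $q=k_{U_j}\circ y$ and using (8), we get
$$w\le\sum_{j=1}^2\operatorname{Leb}\bigl(k_{U_j}(y(I_j))\bigr)\le\sum_{j=1}^2\int_{I_j}|y'|\,ds=\int_{y^{-1}(B(e))}|y'|\,ds.$$

Finally, the sets $y^{-1}(B(e))$ are pairwise disjoint, and replacing $e$ by $\gamma e$ translates the set by $T$. The function $|y'|$ is $T$-periodic. Summing over one line from each of the $i(\delta,\gamma)$ orbits proves the lemma. ∎

### 4.4. The integration by parts

Let $T=\ell_{m_-}(\gamma)$. Let $c=(u,v,z)$ be the axis of $\gamma$ in the hyperbolic plane $\partial_-C$, parametrized by arc length so that $c(s+T)=\gamma c(s)$. Put
$$r=v-f(u,z),\qquad y=(u,\,v-r,\,z).$$
The function $r$ is locally Lipschitz, and $r\ge0$ by (7). The curve $y$ lies in $H$ and satisfies $y(s+T)=\gamma y(s)$.

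Let $p$ be the right-continuous non-increasing representative of $u'/z^2$ given by Lemma 3. Almost everywhere,
$$|y'|^2=\frac{u'(v'-r')+z'^2}{z^2}=1-p\,r'.$$
By (4), $r(s+T)=b\,r(s)$ and $p(s+T)=p(s)/b$, so $pr$ is $T$-periodic. Integration by parts therefore has no boundary term:
$$\int_0^T|y'|^2\,ds=T-\int_0^Tp\,r'\,ds=T+\int_{(0,T]}r\,dp\le T.$$
The last inequality holds because $r\ge0$ and $dp\le0$. By Lemma 4 and the Cauchy–Schwarz inequality,
$$i(\lambda_+,\gamma)=w\,i(\delta,\gamma)\le\int_0^T|y'|\,ds\le T=\ell_{m_-}(\gamma).$$
This proves (A), and with it Theorems 2 and 1. ∎

## 5. Properness and degree

The following statements were not needed above. They recover Diallo's two intermediate results, the first in an explicit form.

**Corollary 5.** *In every spacetime, every closed curve $\gamma$ satisfies*
$$\max\{\ell_{\rho_l}(\gamma),\ell_{\rho_r}(\gamma)\}\le\ell_{m_+}(\gamma)+\ell_{m_-}(\gamma).$$
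*The map $\Phi:(\rho_l,\rho_r)\mapsto(m_+,m_-)$ is proper, and has degree one for a suitable choice of orientations.*

*Proof.* An earthquake along $\lambda$ changes the length of $\gamma$ by at most $i(\lambda,\gamma)$ [12]. So the inequality follows from (2) and (A). The total length of a finite filling family of curves is a proper function on $\mathcal T$ [12], so $\Phi$ is proper.

Use the coordinates $(m_+,\lambda_+)$ on the source and $(m_+,\mu(m_+,m_-))$ on the target. Identify $\mathcal{ML}$ with a vector space as in §2.1. Then $\Phi$ takes the form $(m,\lambda)\mapsto(m,G_m(\lambda))$.

By (1) and (B), $G_m(\lambda)$ is not a nonnegative multiple of $\lambda$ when $\ell_m(\lambda)>\pi^2|\chi(S)|$. Hence, along the linear homotopy from $G_m(\lambda)$ to $-\lambda$, the preimages of a given point $(m_0,0)$ stay in a compact set. So $\Phi$ has the same degree as the homeomorphism $(m,\lambda)\mapsto(m,-\lambda)$. ∎
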